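# Optimal simplification of all level sets of a discrete function on a manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Lange and Wardetzky showed how to minimize the number of critical points of a function on a surface within a tolerance $\delta$. We prove a stronger statement in every dimension: a single function within the tolerance has the least possible number of components in all of its level sets simultaneously. On closed surfaces this contains their theorem. In every dimension other than two, the tolerance may vary from cell to cell. We also show that two further extensions fail. On surfaces, allowing the two tolerances $\delta$ and $(1+\varepsilon)\delta$ makes the minimization of critical points NP-hard. In dimension $d$, none of the Betti numbers $\beta_1,\dots,\beta_{d-2}$ can in general be minimized at all levels at once.

## 1 Introduction

A measured function is often examined through its *contours*, the connected components of its level sets. Noise creates contours, and one would like to remove all those that the accuracy of the measurement does not force.

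Bauer, Lange and Wardetzky [3] solved the corresponding problem for critical points on surfaces. Within distance $\delta$ of a given function, they eliminate all persistence pairs of persistence at most $2\delta$, which is optimal. This does not control the contours. The height function of an upright torus already has the fewest critical points, but it has two contours at each level between its saddles, however close the saddle values are. We therefore consider a more demanding problem, with bounds $l\le u$ in place of $f\pm\delta$.

**Problem** (Simplification of all level sets). *Given functions $l\le u$ on a manifold, find one function $g$ with $l\le g\le u$ that has the minimum number of contours at every level.*

Our functions are *filters*: monotone functions on the cells of a complex, interpolated linearly on its barycentric subdivision. A continuous function $h$ is *admissible* if $l\le h\le u$. For an interval $I=[s,t]$ with $s\le t$, put
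$$Z_I=\{x:\ l(x)\le t,\ u(x)\ge s\}.$$
A component of $Z_I$ is *essential* if it contains a point with $u\le t$ and a point with $l\ge s$. Let $m(I)$ be the number of essential components.

**Proposition** (Stability bound for level sets). *For every admissible $h$, the set $h^{-1}(I)$ has at least $m(I)$ components.*

Removing a contour at one level can create one at another, so it is not evident that these bounds can be attained together. Call $(l,u)$ *non-nested* if there are no cells $\sigma,\tau$ with $l(\sigma)<l(\tau)$ and $u(\tau)<u(\sigma)$. The uniform bounds $f\pm\delta$ are non-nested. Our main result is the following (Theorem 5 and Corollary 6).

**Theorem** (Simultaneous tightness). *Let $l\le u$ be filters on a compact connected $d$-manifold, and suppose that no constant function is admissible. If $d=2$, assume that the surface is closed and that $(l,u)$ is non-nested. Then there is an admissible filter $g$ on the same complex such that $g^{-1}(I)$ has exactly $m(I)$ components for every $I$. It also has the fewest local minima and the fewest local maxima among all admissible continuous functions.*

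The excluded case is trivial, since a constant function has only one nonempty level set.

### 1.1 Overview

**Carving.** We first lower selected vertices and edges so that each component of $Z_I$ contains at most one component of the preimage of $I$ (Sections 3.1 and 3.2). On a surface, lowering an edge can split a contour. The main step is to select edges that only join contours, at every level where they are used.

**Flooding.** We then remove the contours in inessential components, which leaves the other contours intact (Section 3.3).

**Critical points.** For a uniform tolerance, the simplified function remains consistent with the gradient vector field of the input, so it needs no new critical cells. On surfaces we recover the main theorem of [3] without using it (Section 3.4). For $d\ge2$ the construction takes near-linear time (Section 4).

**Sharpness.** Without the non-nesting hypothesis, the theorem fails on the sphere, and minimizing critical points becomes NP-hard (Section 5.2). For $1\le k\le d-2$, a function minimizing the $k$th Betti number of almost all level sets need not exist (Section 5.3).

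### 1.2 Related work

The closest result is that of [3], which follows work on persistence-sensitive simplification by Edelsbrunner, Morozov and Pascucci [9] and Attali et al. [2]. It is also observed in [3] that, for a uniform tolerance, the number of extrema can be minimized in any dimension. Leśkiewicz et al. [14] recently gave a criterion for canceling an individual persistence pair in any dimension.

Gray et al. [11] study simplexwise linear terrains with an arbitrary interval at each vertex. They minimize minima or maxima separately, and show that minimizing both is NP-hard in that model. Our flooding step uses their *canonical form*, and our hardness proof starts from a graph problem they proved hard. Günther, Salmon and Tierny [12] identify critical points forced by lower and upper bounds.

For a uniform tolerance, $m(I)$ is the rank of the degree zero *well group* studied by Bendich et al. [4], so the lower bound is not new. Attali et al. [1] show that on $S^3$ the full well group need not be realized by a level set, and that simplifying the homology of one level set is NP-hard. Our theorem realizes the degree zero well groups of all intervals by one function. It also realizes on the original manifold the truncated smoothing of the Reeb graph, due to Chambers, Munch and Ophelders [5] and based on [7]. For orientable surfaces, Di Fabio and Landi [8] relate edits of Reeb graphs to perturbations of functions up to reparametrization.

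Carving and flooding come from terrain processing [16] and are also combined in [3]. Joining components by tubes in dimension at least three is a classical device; compare Walsh [17]. Our argument for $d=1$ is a version of the taut string principle [6] and is included for completeness. To our knowledge, the simultaneous statement is new for every $d\ge2$.

## 2 Discrete functions and their level sets

**Convention and notation.** Throughout, $K$ is a finite regular CW complex whose underlying space $M$ is a connected $d$-manifold, $d\ge1$. Boundary is allowed unless $d=2$. We identify $K$ with its set of cells, ordered by the face relation. The simplices of the barycentric subdivision $\operatorname{sd}K$ are the nonempty chains of cells, written as words such as $\sigma\tau$ for $\sigma<\tau$. A function on $K$ is extended to $M$ linearly on these simplices.

Expressions such as $\{f\le t\}$ denote sets of cells, with connectivity defined by incidence. The components of $\{f\le t\}$ correspond to those of $f^{-1}(-\infty,t]$, and likewise for superlevel sets.

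### 2.1 Filters and pseudo-Morse functions

A *filter* is a function $f:K\to\mathbb R$ with $f(\sigma)\le f(\tau)$ whenever $\sigma\le\tau$. Data given on vertices define a filter by taking the maximum over each cell. A *tolerance* is a pair of filters $l\le u$.

A *gradient vector field* $V$ is an acyclic matching consisting of pairs $(\sigma,\tau)$, with $\sigma$ a facet of $\tau$. Unmatched cells are *critical*. We use two standard facts.

- There is a linear extension of the face order in which the two cells of each pair of $V$ are consecutive [13, Theorem 11.2]. We call it a *$V$-order*.
- If exactly one $V$-path leads from the boundary of a critical cell to a critical cell of one dimension less, reversing it gives a gradient vector field with these two cells no longer critical [10].

Following [3], a function $f$ is *consistent* with $V$ if, for each facet $\sigma$ of a cell $\tau$, we have $f(\sigma)\ge f(\tau)$ when $(\sigma,\tau)\in V$ and $f(\sigma)\le f(\tau)$ otherwise. It is *pseudo-Morse* if it is consistent with some $V$. A filter is consistent with $V$ exactly when it is constant on each pair. Pointwise maxima and minima preserve consistency.

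To a pseudo-Morse function $f$ we associate the filter
$$\bar f(\sigma)=\min_{\tau\ge\sigma}f(\tau).$$
Its sublevel sets are the level subcomplexes of [3], so it has the same persistence diagram as $f$. Note that $\|\bar f-\bar h\|_\infty\le\|f-h\|_\infty$.

**Lemma 1.** *If $f$ is consistent with $V$, then $\bar f(\sigma)=f(\tau)$ for $(\sigma,\tau)\in V$, and $\bar f=f$ on every cell that is not the lower cell of a pair.*

*Proof.* Let $\varphi$ be the function described. Since $\bar f\le\varphi\le f$, it suffices to show that $\varphi$ is a filter. Let $\sigma$ be a facet of $\tau$. The inequality $\varphi(\sigma)\le\varphi(\tau)$ is immediate unless $(\tau,\rho)\in V$ for some $\rho$. In that case let $\tau'$ be the other cell between $\sigma$ and $\rho$. Whether or not $(\sigma,\tau')\in V$, we have $\varphi(\sigma)\le f(\tau')\le f(\rho)=\varphi(\tau)$. ∎

### 2.2 A combinatorial model for contours

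For subcomplexes $L\subseteq U$, let $W(L,U)$ be the set of chains whose least element is in $U$ and whose greatest element is not in $L$. Enlarging a chain keeps it in this set. We regard $W(L,U)$ as a graph, in which two chains are adjacent if one contains the other. Write $W(X)=W(X,X)$.

**Lemma 2.** *For a tolerance $(l,u)$ and $I=[s,t]$, the components of $Z_I$ correspond to those of $W(\{u<s\},\{l\le t\})$, compatibly with inclusions. In particular, for a filter $g$, the components of $g^{-1}(I)$ correspond to those of $W(\{g<s\},\{g\le t\})$.*

*Proof.* A closed simplex of $\operatorname{sd}K$ is covered by its two closed subsets on which $l\le t$ and $u\ge s$. It therefore meets $Z_I$ exactly when both are nonempty, that is, when it belongs to the stated set of chains. Its intersection with $Z_I$ is convex. Two such convex pieces meet exactly when the common face of their simplices meets $Z_I$. ∎

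**Lemma 3.** *Let $L\subseteq U$ be subcomplexes.*

*(a) Suppose $\rho\notin U$ and $U\cup\{\rho\}$ is a subcomplex. If $\rho$ is a vertex, passing from $W(L,U)$ to $W(L,U\cup\{\rho\})$ adds one component. If $\rho$ is an edge with ends $v,w$, it joins the components of $v\rho$ and $w\rho$. There is no other change in the components. In particular, the inclusion is bijective on components if $\dim\rho\ge2$.*

*(b) Suppose $\rho$ is a maximal cell of $L$. If $\dim\rho\le d-2$, the inclusion $W(L,U)\subseteq W(L\setminus\{\rho\},U)$ is bijective on components. If $d=2$ and $\rho$ is an edge with cofaces $F,F'$, its only effect is to join the components of $\rho F$ and $\rho F'$.*

*Proof.* In (a), the new chains are those with least element $\rho$. They form a connected set, since all contain the one-element chain $\rho$. The old chains adjacent to them are those containing $\rho$ and a proper face of $\rho$. Each of these contains some $\sigma\rho$. For $\sigma<\sigma'<\rho$, both $\sigma\rho$ and $\sigma'\rho$ are adjacent to $\sigma\sigma'\rho$. Thus each component of $\partial\rho$ attaches the new set to one old component. The boundary $\partial\rho$ is empty, consists of two points, or is connected, according to the dimension of $\rho$.

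Part (b) follows by the same argument with the order reversed. Here $\partial\rho$ is replaced by the order complex $\Lambda$ of the proper cofaces of $\rho$. Let $k=\dim\rho$. The link of the barycenter $x$ of $\rho$ is $S^{k-1}*\Lambda$, so
$$\tilde H_j(\Lambda)\cong H_{j+k+1}(M,M\setminus\{x\}).$$
For $k\le d-2$ this vanishes when $j\le0$, and hence $\Lambda$ is nonempty and connected. For an edge of a closed surface, $\Lambda=\{F,F'\}$. ∎

### 2.3 The stability bound

**Proposition 4.** *If $h$ is admissible, then $h^{-1}(I)$ lies in $Z_I$ and meets every essential component. Hence it has at least $m(I)$ components.*

*Proof.* The inclusion follows from $l\le h\le u$. The image of an essential component under $h$ is an interval containing a number $\le t$ and a number $\ge s$, so it meets $[s,t]$. ∎

All functions here are bounded, so sublevel and superlevel sets are included by taking $s$ small or $t$ large.

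## 3 Simplification by carving and flooding

**Definition** (sparse, perfect). An admissible filter $g$ is *sparse at $I$* if no component of $Z_I$ contains two components of $g^{-1}(I)$. It is *perfect* if, for every $I$, it is sparse at $I$ and $g^{-1}(I)$ meets only essential components.

By Proposition 4, a perfect filter attains the bound $m(I)$ for every $I$.

**Theorem 5.** *Let $(l,u)$ be a tolerance for which no constant is admissible. If $d\ne2$, or if $(l,u)$ is non-nested, then there is a perfect filter $g$. In the non-nested case, $g$ can be chosen consistent with any given gradient vector field $V$ that is consistent with $l$ and $u$.*

The proof occupies Sections 3.1–3.3. We first record the consequence for extrema. A *local minimum* of a continuous function $h$ is a component of some $h^{-1}(-\infty,t]$ on which $h=t$. Local maxima are defined symmetrically.

**Corollary 6.** *A perfect filter $g$ has at most as many local minima, and at most as many local maxima, as any admissible $h$.*

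*Proof.* For a local minimum $P$ of $g$ with value $t$, let $\hat P$ be the component of $l^{-1}(-\infty,t]$ containing it. Since $g$ is perfect, $\hat P$ is essential and contains no component of $g^{-1}(-\infty,t]$ other than $P$.

Suppose $P'$ is a local minimum with value $t'\le t$ and $\hat P'$ meets $\hat P$. Then $P'\subseteq\hat P'\subseteq\hat P$, which forces $P'=P$. So the sets $\hat P$ are disjoint.

The minimum $r$ of $h$ on $\hat P$ is at most $t$. The component of $h^{-1}(-\infty,r]$ through a minimizing point stays in $\hat P$, and is therefore a local minimum of $h$. The argument for maxima is symmetric. ∎

**Convention and notation.** A level $t$ is *regular* if none of the filters under discussion takes the value $t$ on a cell. For an admissible filter $g$, put
$$L_t=\{u\le t\}\ \subseteq\ X_t=\{g\le t\}\ \subseteq\ U_t=\{l\le t\}.$$
By Lemma 2, $g$ is sparse at a regular level $t$ exactly when $W(X_t)\subseteq W(L_t,U_t)$ is injective on components.

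### 3.1 From regular levels to intervals

**Lemma 7.** *An admissible filter that is sparse at all but finitely many levels is sparse at every interval.*

*Proof.* Slightly enlarging $I=[s,t]$ does not change the graphs in Lemma 2. We may thus assume that $s$ and $t$ are regular levels at which $g$ is sparse. Consider a path in $W(L_s,U_t)$ with both ends in $W=W(X_s,X_t)$. We move it into $W$.

A chain of the path outside $W$ is either *low* (contained in $X_s$) or *high* (disjoint from $X_t$). A low chain is never adjacent to a high one. Low chains of the path belong to $W(L_s,U_s)$. A chain of $W$ adjacent to a low chain must contain it, and so belongs to $W(X_s)$.

Each maximal run of low chains therefore connects two chains of $W(X_s)$ within $W(L_s,U_s)$. By sparseness at $s$, it can be replaced by a path in $W(X_s)\subseteq W$. Runs of high chains are replaced in the same way, using sparseness at $t$. ∎

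### 3.2 Carving

**Lemma 8.** *If $d\ne2$, or if $(l,u)$ is non-nested, there is an admissible filter $g_0$ that is sparse at every regular level. In the non-nested case it can be chosen consistent with $V$.*

*Proof.* We give three constructions. In each, $X_t$ refers to $g_0$.

**Case 1** ($d\ge3$, any tolerance). Let $g_0=l$ on vertices and edges, and $g_0=u$ on all other cells. This is an admissible filter. Consider
$$W(X_t)\subseteq W(X_t,U_t)\subseteq W(L_t,U_t).$$
The cells of $U_t\setminus X_t$ have dimension at least $2$, so the first inclusion is bijective on components by Lemma 3(a). The cells of $X_t\setminus L_t$ have dimension at most $1\le d-2$, so the second is bijective on components by Lemma 3(b).

**Case 2** ($d\ge2$, non-nested tolerance). Sort the cells by $l+u$, breaking ties by a $V$-order, and call them $\sigma_1,\dots,\sigma_n$. Since the tolerance is non-nested, both $l$ and $u$ are nondecreasing along this sequence. Each $K_i=\{\sigma_1,\dots,\sigma_i\}$ is a subcomplex, and the pairs of $V$ remain consecutive. Put $K_0=\emptyset$ and $u(\sigma_0)=-\infty$.

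For an edge $e=\sigma_j$ with ends $v,w$, let $b(e)$ be the least $i\in\{0,\dots,j-1\}$ such that $ve$ and $we$ lie in different components of $W(K_i,K_{j-1})$. If there is no such $i$, put $b(e)=j$. This graph shrinks as $i$ grows. Hence, for $i<j$,
$$ve\text{ and }we\text{ lie in different components of }W(K_i,K_{j-1})\iff b(e)\le i.\tag{1}$$
Define
$$g_0(\rho)=\begin{cases}l(\rho)&\text{if }\dim\rho=0,\\ \max\{l(\rho),\,u(\sigma_{b(\rho)})\}&\text{if }\dim\rho=1,\\ u(\rho)&\text{if }\dim\rho\ge2.\end{cases}\tag{2}$$
Since $b(\sigma_j)\le j$, we have $l\le g_0\le u$. As $g_0$ equals $l$ on vertices and $u$ in dimensions $\ge2$, it is a filter.

Fix a regular $t$, and write $L_t=K_i$ and $U_t=K_k$. Then $X_t$ consists of $K_i$, the vertices of $K_k$, and the edges $e\in K_k$ with $b(e)\le i$. Put $Y_j=X_t\cap K_j$. We show by induction on $j=i,\dots,k$ that
$$W(Y_j)\subseteq W(K_i,K_j)\quad\text{is bijective on components.}\tag{3}$$
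The case $j=i$ is trivial, and the case $j=k$ gives sparseness at $t$.

Let $j>i$, $\rho=\sigma_j$ and $Y=Y_{j-1}$. If $\rho\notin X_t$, then $Y_j=Y$, and $\rho$ is either a cell of dimension $\ge2$ or an edge with $b(\rho)>i$. By Lemma 3(a) and (1), the components of the right-hand side do not change.

If $\rho\in X_t$, then $\rho$ is a vertex or an edge with $b(\rho)\le i$. By Lemma 3(a), adding $\rho$ has the same effect on the components of $W(Y,Y)$ and of $W(K_i,K_{j-1})$. So $W(Y,Y_j)\subseteq W(K_i,K_j)$ is bijective on components. It remains to prove the same for $W(Y_j)\subseteq W(Y,Y_j)$. Lemma 3(b) does so unless $d=2$ and $\rho$ is an edge $e$. In that case, with ends $v,w$ and cofaces $F,F'$, we must connect $eF$ to $eF'$ in $W(Y_j)$.

On a closed surface, $W(Y)$ is a disjoint union of cycles. Indeed, each edge of $\operatorname{sd}K$ lies in two triangles, and each triangle in $W(Y)$ has exactly two edges in $W(Y)$. By (1), the chains $ve$ and $we$ lie on different cycles. Deleting $ve$ from its cycle leaves a path from $veF$ to $veF'$ that avoids both $ve$ and $we$. These two are the only chains of $W(Y)$ missing from $W(Y_j)$. The path therefore lies in $W(Y_j)$, and its ends are adjacent to $eF$ and $eF'$. This proves (3).

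Finally, we check that $g_0$ is constant on each pair of $V$.

- Let $(v,e)=(\sigma_{j-1},\sigma_j)$ be a vertex–edge pair. The chains with least element $v$ form a component of $W(\emptyset,K_{j-1})$, which contains $ve$ but not $we$. So $b(e)=0$ and $g_0(e)=l(e)=l(v)=g_0(v)$.
- Let $(e,F)=(\sigma_j,\sigma_{j+1})$ be a pair of an edge and a 2-cell. The rest of $\partial F$ is a path from $v$ to $w$ in $K_{j-1}$. The chains $\sigma F$ and $\sigma\sigma'F$ along it connect $veF$ to $weF$ in every $W(K_i,K_{j-1})$. So $b(e)=j$ and $g_0(e)=u(e)=u(F)=g_0(F)$.
- On all other pairs, $g_0=u$.

**Case 3** ($d=1$, any tolerance). Take $V=\emptyset$ if none is given. The admissible filters consistent with $V$ form a nonempty compact set. Let $g_0$ minimize $\sum_{\sigma<\tau}(g_0(\tau)-g_0(\sigma))^2$ on it.

Suppose $g_0$ is not sparse at a regular $t$. Then some arc in $Z_{[t,t]}$ meets $g_0^{-1}(t)$ exactly in its two endpoints. This arc contains a vertex of $\operatorname{sd}K$. Reset $g_0$ to $t$ at all vertices of $\operatorname{sd}K$ on the arc. The result is admissible, every difference $g_0(\tau)-g_0(\sigma)$ stays nonnegative and does not increase, and at least one decreases. This contradicts minimality. ∎

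### 3.3 Flooding

As in [11], we now narrow the tolerance. Let $\rho_0=\sigma,\rho_1,\dots,\rho_r$ range over all sequences of successively incident cells starting at $\sigma$, with $r\ge0$. Put
$$\begin{aligned}l^*(\sigma)&=\min\ \max\{l(\rho_0),\dots,l(\rho_r),u(\rho_r)\},\\ u^*(\sigma)&=\max\ \min\{u(\rho_0),\dots,u(\rho_r),l(\rho_r)\}.\end{aligned}\tag{4}$$
Thus $\{l^*\le t\}$ is the union of the components of $\{l\le t\}$ that meet $\{u\le t\}$. Likewise, $\{u^*\ge t\}$ is the union of the components of $\{u\ge t\}$ that meet $\{l\ge t\}$. It follows that $l^*$ and $u^*$ are filters, and that they are consistent with $V$ whenever $l$ and $u$ are.

**Lemma 9.** *If no constant is admissible, then $l\le l^*\le u^*\le u$.*

*Proof.* Only the middle inequality needs an argument. Suppose $u^*(\sigma)<t<l^*(\sigma)$. Taking $r=0$ in (4) gives $l(\sigma)<t<u(\sigma)$. Let $P$ and $Q$ be the components of $\sigma$ in $\{l\le t\}$ and $\{u\ge t\}$, respectively.

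Since $l^*(\sigma)>t$, we have $u>t$ on $P$, so $P\subseteq Q$. Symmetrically, $Q\subseteq P$. The set $P=Q$ is closed under both faces and cofaces, so it is all of $K$. Then the constant $t$ is admissible, a contradiction. ∎

*Proof of Theorem 5.* Take $g_0$ from Lemma 8 and set
$$g=\min\{u^*,\max\{l^*,g_0\}\}.\tag{5}$$
This is a filter with $l^*\le g\le u^*$. It is consistent with $V$ in the non-nested case.

We first show that $g$ is sparse. Let $t$ be regular and $X=\{g_0\le t\}$. Taking the maximum with $l^*$ replaces $X$ by $X'=X\cap\{l^*\le t\}$, which is a union of components of $X$. So $W(X')$ consists of the chains of $W(X)$ whose least element is in $X'$. Adjacent chains have comparable least elements, and hence $W(X')$ is a union of components of $W(X)$. Sparseness at $t$ is therefore preserved.

The same argument, applied to complements and greatest elements, handles the minimum with $u^*$. By Lemma 7, $g$ is sparse at every interval.

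Now let $g(x)\in I=[s,t]$. We show that the component of $x$ in $Z_I$ is essential. Let $\sigma$ be the least element of a simplex of $\operatorname{sd}K$ containing $x$. On the segment from $x$ to $\sigma$ we have $l\le g\le t$. Since $l^*(\sigma)\le t$, this segment extends by (4) to a path on which $l\le t$ and which ends at a point with $u\le t$.

Stop the path at the first point with $u\le t$. As $u(x)\ge s$, we have $u\ge s$ on the part traversed, so this part lies in $Z_I$. The component of $x$ thus contains a point with $u\le t$. Symmetrically, $g\le u^*$ shows that it contains a point with $l\ge s$. ∎

### 3.4 Critical points

To return to the setting of [3], we convert extrema into critical cells.

**Lemma 10.** *Let $f$ be pseudo-Morse on a closed surface, and let $\bar f$ have $p$ local minima and $q$ local maxima. The least number of critical cells of a gradient vector field consistent with $f$ is $2(p+q)-\chi(M)$.*

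*Proof.* Let $V$ be consistent with $f$ and have the fewest critical cells. By Lemma 1, $\bar f$ is constant on its pairs and equals $f$ on its critical cells. Each vertex flows along $V$ to a unique critical vertex, with $\bar f$ nonincreasing on the way. So every local minimum contains a critical vertex.

Let $v$ be a critical vertex and $P$ its component in $\{\bar f\le f(v)\}$. We claim that all vertices of $P$ flow to $v$. Otherwise $P$ has an edge with exactly one end flowing to $v$. Let $e$ be the first such edge in a $V$-order.

The edge $e$ is not paired with a vertex, since then both ends would flow to the same place. Nor is it paired with a 2-cell $F$, since the cycle $\partial F\subseteq P$ would contain an earlier edge of the same kind. So $e$ is critical, and exactly one $V$-path leads from $\partial e$ to $v$. As $f(e)\le f(v)$, the function $f$ is constant on $e$ and this path. Reversing the path preserves consistency and removes two critical cells, a contradiction.

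The claim shows that $P$ is a local minimum whose only critical vertex is $v$. So there are exactly $p$ critical vertices. The same argument for $-f$ and the filter $-\bar f$ on the dual complex gives exactly $q$ critical 2-cells. The number of critical edges is then $p+q-\chi(M)$. ∎

**Corollary 11.** *Let $f$ be a pseudo-Morse function consistent with $V$, in any dimension, and let $0\le2\delta<\max\bar f-\min\bar f$. There is a function $f_\delta$ consistent with $V$ such that $\|f_\delta-f\|_\infty\le\delta$ and $\overline{f_\delta}$ is perfect for $(\bar f-\delta,\bar f+\delta)$.*

*If $d=2$ and $f$ has $r$ persistence pairs of persistence $>2\delta$ over $\mathbb Z_2$, then $f_\delta$ is consistent with a gradient vector field having $2r+4-\chi(M)$ critical cells. No pseudo-Morse function within $\delta$ of $f$ admits fewer.*

*Proof.* Take $g$ from Theorem 5 and put $f_\delta=\max\{g,f-\delta\}$. This function is consistent with $V$. It is within $\delta$ of $f$, because $g\le\bar f+\delta\le f+\delta$. By Lemma 1, it equals $g$ except possibly on the lower cells of pairs, and so $\overline{f_\delta}=g$.

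Since $g$ is perfect, inclusion identifies $H_0(\{g\le t\})$, naturally in $t$, with the image of
$$H_0(\{\bar f\le t-\delta\})\to H_0(\{\bar f\le t+\delta\}).$$
So each degree zero persistence interval $[a,a')$ of $f$ becomes $[a+\delta,a'-\delta)$, and disappears if $a'-a\le2\delta$. The surviving intervals, one of which is infinite, count the local minima of $g$.

The same holds for superlevel sets and local maxima. On a closed surface, the finite intervals of the superlevel sets correspond by duality to the persistence pairs of dimensions $(1,2)$; see [3]. Hence $g$ has $r+2$ local extrema. Lemma 10 gives the count, and together with Corollary 6 it gives minimality. ∎

The term $4-\chi(M)$ counts the unpaired cells, so the second part is the tightness theorem of [3]. For larger $\delta$ we have $r=0$, and the same count results from taking for $g$ an admissible constant.

## 4 An efficient algorithm

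Let $\nu$ be the number of simplices of $\operatorname{sd}K$. It is linear in the number of cells for surfaces, and for simplicial or cubical complexes of fixed dimension.

**Theorem 12.** *For fixed $d\ge2$, the filter of Theorem 5 can be computed in time $O(\nu\log\nu)$.*

*Proof.* The functions in (4) are bottleneck path values in the incidence graph, and Dijkstra's algorithm computes them. The order in Case 2 requires a topological sort followed by a stable sort. It remains to find the numbers $b(e)$.

Give each chain the index of its greatest element as its weight, and give each adjacency the smaller of its two weights. Insert the chains in the order of their least elements, maintaining a maximum spanning forest with dynamic trees [15]. There are $O(\nu)$ adjacencies, each handled in time $O(\log\nu)$.

Just before the chains starting with $e=\sigma_j$ are inserted, $W(K_i,K_{j-1})$ consists of the inserted chains of weight $>i$. So $b(e)$ is the least weight on the forest path from $ve$ to $we$, or $0$ if there is no such path. This query takes time $O(\log\nu)$. ∎

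## 5 Discussion

### 5.1 Dependence on the tolerance and the Reeb graph

For a uniform tolerance, the order of the cells and the numbers $b(e)$ do not depend on $\delta$. Formulas (2), (4) and (5) involve only maxima and minima. For $d\ge2$, the solutions of Corollary 11 therefore form a path starting at $f$, with
$$\|f_\delta-f_{\delta'}\|_\infty\le|\delta-\delta'|.$$
For the same reason, the solution obtained from Case 1 is 1-Lipschitz in $(l,u)$. That construction may add many handles to the contours, so Case 2 is preferable when it applies.

For a filter $f$ and the tolerance $f\pm\delta$, the components of the sets $Z_{[t,t]}$ are the points of the $\delta$-smoothing of the Reeb graph of $f$ [7]. If such a component contains a point with $f=t+\delta$, that point provides an ascending path of height $2\delta$ in the smoothing. Otherwise it is a component of $f^{-1}[t-\delta,\infty)$ on which $f<t+\delta$, and no such path exists. The same holds for descending paths.

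The essential components are thus the points with both kinds of path. These form the truncated smoothing $S_\delta^{2\delta}$ of [5], which is consequently the Reeb graph of every perfect filter.

### 5.2 Nested tolerances on surfaces

Fix a rational $\varepsilon\in(0,1]$. Decompose the sphere into two vertices, two edges $e,e'$ and two 2-cells. Assign the interval $[-1,0]$ to the vertices, $[0,1+\varepsilon]$ to $e$, $[\frac\varepsilon2,1+\frac\varepsilon2]$ to $e'$, and $[1+\varepsilon,2+\varepsilon]$ to the 2-cells.

At a level $s\in(0,\frac\varepsilon2)$, the filter $l$ has one contour. At a level $t\in(1+\frac\varepsilon2,1+\varepsilon)$, the filter $u$ has one contour. But an admissible filter $g$ has two contours at $s$ if $g(e)>s$, and two at $t$ if $g(e)<t$. So the non-nesting hypothesis cannot be dropped. Such conflicts also make the optimization problem hard.

**Theorem 13.** *Given a tolerance on a regular CW 2-sphere with $u-l\in\{1,1+\varepsilon\}$ on every cell, it is NP-hard to decide whether some function $f$ with $l\le f\le u$ is consistent with a gradient vector field having two critical cells.*

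*Proof.* By Lemma 10, such an $f$ exists exactly when some admissible filter has one local minimum and one local maximum. Equivalently, all nonempty sublevel and superlevel sets of that filter are connected.

The following problem is NP-hard [11]: given a planar graph $G$ and disjoint vertex sets $R,B$, decide whether there are vertex-disjoint trees $H,H'\subseteq G$ containing $R$ and $B$, respectively. By attaching pendant terminals, we may assume $|R|,|B|\ge2$.

*Two copies of $G$.* Thicken a plane drawing of $G$ to a disc for each vertex and a band for each edge. Run a red and a blue strand in parallel along each band. In an outer annulus of each disc, continue the red strands radially, and let the blue strands spiral twice around. In the inner disc, join the red strands to one point and the blue strands to another, in general position.

This gives a red and a blue embedded copy of $G$ with polynomially many crossings. A red edge crosses a blue edge exactly when the corresponding edges of $G$ have a common end, including when they coincide.

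*The complex.* Take a thin neighborhood of the blue copy and cut it into discs by transversal arcs. Use the red arc at each crossing as one of the cuts, and give each blue vertex its own disc. Make these discs 2-cells and these arcs edges. Triangulate the rest of the sphere so that the red copy lies in the 1-skeleton. The resulting complex $K$ can be built in polynomial time.

Let $P$ be the subcomplex formed by the red copy. Let $Q$ be the set of the discs and cutting arcs. It is closed under cofaces, and its incidence graph is a subdivision of $G$. The set $P\cap Q$ consists of one edge for each crossing. Assign intervals as follows.

| Cells | $[l,u]$ |
|---|---|
| red vertices representing $R$ | $[-1,0]$ |
| other cells of $P\setminus Q$ | $[0,1]$ |
| cells of $P\cap Q$ | $[0,1+\varepsilon]$ |
| cells outside $P\cup Q$ | $[\frac\varepsilon2,1+\frac\varepsilon2]$ |
| discs representing $B$ | $[1+\varepsilon,2+\varepsilon]$ |
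| other cells of $Q\setminus P$ | $[\varepsilon,1+\varepsilon]$ |

Both $l$ and $u$ are filters, because $P$ is closed under faces and $Q$ under cofaces.

*Equivalence.* Suppose an admissible filter $g$ has connected sublevel and superlevel sets. Then $\{g\le0\}\subseteq P$ contains the red copy of a tree $H\supseteq R$. Likewise, $\{g\ge1+\varepsilon\}\subseteq Q$ contains the cells along the blue copy of a tree $H'\supseteq B$. A common vertex of $H$ and $H'$ would give a crossing, and hence a cell in both sets. So the trees are disjoint.

Conversely, given disjoint trees, put $g=0$ on the red copy of $H$. Put $g=1+\varepsilon$ on the cells of $Q$ along $H'$, and $g=1$ elsewhere. This is an admissible filter. The first set is a tree and the second forms an open disc. Both are connected and have connected complements in the sphere, as required. ∎

In [3], the hardness of the simplexwise linear problem is traced to multiple saddles, which discrete Morse theory excludes. Theorem 13 shows that a varying tolerance is a separate source of hardness.

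### 5.3 A counterexample for the other Betti numbers

We use coefficients in $\mathbb Z_2$. For piecewise linear (PL) functions on a closed PL manifold, almost all level sets are closed manifolds, for which $\beta_{d-1}=\beta_0$. A perfect filter therefore minimizes both numbers at almost all levels. In every other degree this fails, even for a uniform tolerance and with subdivision allowed. Write $T^j$ for the $j$-torus.

**Theorem 14.** *Let $1\le k\le d-2$. There is a filter $f$ on a triangulation of $S^2\times T^{d-2}$ with the following properties for the tolerance $f\pm1$.*

*(a) For each $r\in(-1,0)\cup(0,1)$, some admissible PL function has a level set at $r$ homeomorphic to $T^{d-1}$.*

*(b) Every admissible PL function $h$ satisfies $\beta_k(h^{-1}(r))>\beta_k(T^{d-1})$ for all but finitely many $r$ in one of these two intervals.*

*Proof.* Write $N=T^{k-1}\times S^1\times T^{d-2-k}$ and $M=S^2\times N$. Choose distinct $p,p'\in S^1$, let $*$ denote base points, and consider the following cycles in $N$:
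$$\begin{aligned}z&=T^{k-1}\times S^1\times *,& z'&=*\times S^1\times T^{d-2-k},\\ y&=T^{k-1}\times p\times *,& y'&=*\times p'\times T^{d-2-k}.\end{aligned}$$
Let $\theta=T^{k-1}\times*\times T^{d-2-k}$. In homology, the intersection products satisfy
$$z\cdot\theta=y,\qquad z'\cdot\theta=y',\qquad z\cdot y'=y\cdot z'=1.$$

In $S^2$, take an arc $a$ from $A$ to $B$ and an arc $c$ from $C$ to $D$ that meet in one transversal crossing. Put
$$\begin{aligned}Q_-&=\{A,B\}\times N,& P_-&=Q_-\cup(a\times y),\\ Q_+&=\{C,D\}\times N,& P_+&=Q_+\cup(c\times y').\end{aligned}$$
The sets $P_-$ and $P_+$ are disjoint. Take a fine PL triangulation in which all four sets are subcomplexes. Give the vertices the value $\pm2$ on $Q_\pm$, the value $\pm1$ on $P_\pm\setminus Q_\pm$, and $0$ elsewhere. Let $f(\sigma)$ be the maximum over the vertices of $\sigma$.

(a) Fix a polygonal disc $\Delta\subset S^2\setminus c$ with $A,B$ in its interior. If the triangulation is fine enough, then $f\le0$ on $\Delta\times N$, and $f\ge-1$ outside its interior. Let $\varphi$ be a PL function that is negative inside $\Delta\times N$, zero on its boundary and positive outside. For $r\in(-1,0)$, the admissible function
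$$\min\{f+1,\max\{f-1,r+\varphi\}\}$$
has level set $\partial\Delta\times N$ at $r$. For $r\in(0,1)$, use a disc around $C,D$ that misses $a$, and reverse the sign of $\varphi$.

(b) Suppose the assertion fails for $h$. Then there are $s\in(-1,0)$ and $t\in(0,1)$ whose level sets are closed $(d-1)$-manifolds with $\beta_k\le\beta_k(T^{d-1})$. By Poincaré duality, the same inequality holds in degree $d-1-k$. Admissibility gives
$$h<s\text{ on }Q_-,\qquad h>s\text{ on }P_+,\qquad h<t\text{ on }P_-,\qquad h>t\text{ on }Q_+.\tag{6}$$

For $r\in\{s,t\}$, let $X=h^{-1}(-\infty,r]$ and $Y=h^{-1}[r,\infty)$. Each contains a fiber $*\times N$ and misses another. So the image of its $j$th homology in $H_j(M)$ is exactly $H_j(*\times N)$, and its projection to $N$ is surjective in homology. The Mayer–Vietoris sequence gives
$$\beta_j(h^{-1}(r))=\beta_{j-1}(N)+\beta_j(X)+\beta_j(Y)-\beta_j(N)\ \ge\ \beta_j(T^{d-1}).$$
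For $j=k$ and $j=d-1-k$ we have equality. Hence both projections are isomorphisms on $H_j$.

It follows that $\{A,B\}\times z$ bounds a chain $\Phi$ in $h^{-1}(-\infty,s]$, and that $\{C,D\}\times z'$ bounds a chain $\Psi$ in $h^{-1}[t,\infty)$. Let $\lambda$ and $\mu$ be small circles around $C$ and $A$, respectively. By the Künneth formula, there are classes $w,w'\in H_*(N)$ with
$$\begin{aligned}{}[\Phi]&=a\times z+\lambda\times w&&\text{in }H_*(M\setminus Q_+,Q_-),\\ [\Psi]&=c\times z'+\mu\times w'&&\text{in }H_*(M\setminus Q_-,Q_+).\end{aligned}$$

The intersection product maps these two groups to $H_*(M)$ and vanishes on disjoint cycles. In $S^2$ we have $a\cdot c=\lambda\cdot c=a\cdot\mu=1$ and $\lambda\cdot\mu=0$. By (6), $\Phi$ misses $c\times y'$, so $w\cdot y'=z\cdot y'=1$. Likewise $\Psi$ misses $a\times y$, so $y\cdot w'=y\cdot z'=1$.

Finally, $\Phi$ misses $\Psi$, and therefore
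$$z\cdot z'+z\cdot w'+w\cdot z'=0\quad\text{in }H_1(N).$$
Intersecting with $\theta$ gives $y\cdot z'+y\cdot w'+w\cdot y'=0$. All three terms equal $1$, a contradiction. ∎

## References

1. D. Attali, U. Bauer, O. Devillers, M. Glisse, A. Lieutier. Homological reconstruction and simplification in $\mathbb R^3$. *Comput. Geom.* 48 (2015), 606–621.
2. D. Attali, M. Glisse, S. Hornus, F. Lazarus, D. Morozov. Persistence-sensitive simplification of functions on surfaces in linear time. Presented at TopoInVis, 2009.
3. U. Bauer, C. Lange, M. Wardetzky. Optimal topological simplification of discrete functions on surfaces. *Discrete Comput. Geom.* 47 (2012). arXiv:1001.1269.
4. P. Bendich, H. Edelsbrunner, D. Morozov, A. Patel. Homology and robustness of level and interlevel sets. *Homology Homotopy Appl.* 15 (2013). arXiv:1102.3389.
5. E. W. Chambers, E. Munch, T. Ophelders. A family of metrics from the truncated smoothing of Reeb graphs. *Proc. SoCG*, 2021. arXiv:2007.07795.
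6. P. L. Davies, A. Kovac. Local extremes, runs, strings and multiresolution. *Ann. Statist.* 29 (2001).
7. V. de Silva, E. Munch, A. Patel. Categorified Reeb graphs. *Discrete Comput. Geom.* 55 (2016). arXiv:1501.04147.
8. B. Di Fabio, C. Landi. The edit distance for Reeb graphs of surfaces. *Discrete Comput. Geom.* 55 (2016). arXiv:1411.1544.
9. H. Edelsbrunner, D. Morozov, V. Pascucci. Persistence-sensitive simplification of functions on 2-manifolds. *Proc. SoCG*, 2006, 127–134.
10. R. Forman. Morse theory for cell complexes. *Adv. Math.* 134 (1998), 90–145.
11. C. Gray, F. Kammer, M. Löffler, R. I. Silveira. Removing local extrema from imprecise terrains. *Comput. Geom.* 45 (2012). arXiv:1002.2580.
12. D. Günther, J. Salmon, J. Tierny. Mandatory critical points of 2D uncertain scalar fields. *Comput. Graph. Forum* 33(3) (2014), 31–40.
13. D. Kozlov. *Combinatorial Algebraic Topology.* Springer, 2008.
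14. J. Leśkiewicz, B. Furmanek, M. Lipiński, D. Morozov. Topological simplification guided by forbidden regions. arXiv:2603.16416, 2026.
15. D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. System Sci.* 26 (1983), 362–391.
16. P. Soille. Optimal removal of spurious pits in grid digital elevation models. *Water Resour. Res.* 40 (2004).
17. J. J. Walsh. Monotone and open mappings on manifolds I. *Trans. Amer. Math. Soc.* 209 (1975).
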